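\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\TM}{\mathsf{M}}
\newcommand{\Co}{\mathsf{C}}
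\newcommand{\Si}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DBW}{D_{\mathrm{BW}}}
\newcommand{\see}[1]{\par\noindent\emph{See the proof in Appendix~\ref{#1}.}}

\title{The Bures-Wasserstein curvature of covariance matrices\\ has no effective description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariance matrices with the Bures-Wasserstein distance form a stratified space of non-negative curvature. The curvature tensor of each stratum is known, and Thanwerdas and Pennec asked for a global description of the curvature of the whole space. We study this question through Gromov's curvature sets, which record the possible distances between $N$ covariance matrices of arbitrary size. Firstly, we prove a dimension-free stability theorem for the midpoints of minimizing geodesics. Secondly, we show that no finite system of polynomial inequalities describes the curvature set for $N\ge24$, and that it is not closed for $N\ge28$. Thirdly, we show that no algorithm lists a complete system of curvature conditions, even up to a universal distortion $D_0>1$. Embeddability of a finite metric space is undecidable with the same gap. As a consequence, the matrix size needed to represent $N$ covariance matrices with distortion $D_0$ grows faster than every computable function of $N$, whereas size $O(\sqrt{\log N})$ suffices at any distortion larger than $\sqrt2$.
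\end{abstract}

\noindent\textbf{Key words.} Covariance matrices, Bures-Wasserstein, curvature sets, geodesics, dimension reduction, undecidability

\smallskip
\noindent\textbf{AMS subject classifications.} 15B48, 53C23, 51F30, 14P10, 03D35, 81P45

\section{Introduction}

Covariance matrices are a common type of data in imaging, signal processing and quantum information, and they are often singular. The Bures-Wasserstein distance is well suited to them because it is defined on the whole closed cone $\Cov(n)$ of positive semi-definite matrices of size $n$. It coincides with the Wasserstein distance between centered Gaussian distributions and with the Procrustes distance between matrix factors \cite{BJL,Dryden}.

Much of its geometry is understood. The space has non-negative curvature in the sense of Aleksandrov \cite{Takatsu}. It is stratified by the rank, and the curvature tensor was computed in full rank in \cite{Takatsu} and in low rank in \cite{MHA}. The geodesics within a stratum were studied in \cite{MA}. Thanwerdas and Pennec \cite{TP} then determined all the minimizing geodesics between two matrices of any ranks, and found that they are parametrized by a unit ball of the spectral norm. Their paper ends with two questions. The first asks for a comprehensive and global account of the curvature, valid across strata. The second asks which statistical tools extend from the Euclidean and Riemannian settings to such a space.

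Gromov's \emph{curvature sets} \cite[Section 1.19]{Gromov} give a precise meaning to the first question. The $N$-th curvature set of a metric space is the set of distance matrices of its $N$-tuples. It makes no reference to strata, and it determines which inequalities hold between the mutual distances of $N$ points. Aleksandrov's comparison is one such inequality, on four points. Further ones include the five-point conditions of \cite{LP}, the tree comparisons of \cite{LPZ} and the quadratic metric inequalities of \cite{ANN}. For Euclidean spaces of arbitrary dimension, the answer is complete: by Schoenberg's theorem \cite{Schoenberg}, the curvature set is described by the positivity of one matrix. This description underlies multidimensional scaling. Together with the Johnson-Lindenstrauss lemma \cite{JL}, it gives two basic statistical tools: one can recognize Euclidean data from their distances, and one can represent them in low dimension.

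One could expect a similar theory for covariance matrices. Their distance has a closed form, and the square root embeds $\Cov(n)$ in a Euclidean space with distortion at most $\sqrt2$ for all $n$ \cite{AY}. We show that there is no such theory. Our main results are the following.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that two matrices have approximate midpoints which come in pairs that are nearly as far apart as possible. Then these midpoints behave like those of the minimal-rank geodesics of \cite{TP} between matrices with orthogonal images. The error does not depend on the size of the matrices or on the number of midpoints (Theorem~\ref{thm:stability}).
\item For $N\ge24$, neither the $N$-th curvature set of covariance matrices nor its closure is semialgebraic. For $N\ge28$, it is not closed (Theorem~\ref{thm:fixed}).
\item There is a universal constant $D_0>1$ with the following property. Every computable list of valid curvature conditions is satisfied by a finite metric space which embeds in no $\Cov(n)$ with distortion $D_0$ (Theorem~\ref{thm:main}).
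\item It is undecidable whether a finite metric space embeds almost isometrically in some $\Cov(n)$ or requires distortion larger than $D_0$ (Theorem~\ref{thm:main}).
\item The matrix size needed to represent $N$ covariance matrices with distortion $D_0$ eventually exceeds every computable function of $N$ (Theorem~\ref{thm:main}).
\end{enumerate}
All these statements concern descriptions that are uniform in the size $n$, as Schoenberg's is. For fixed $n$ and $N$, the possible distance matrices form a semialgebraic set.

The closest earlier work concerns the nuclear norm. Harrow, Montanaro and Short \cite{HMS} limited dimension reduction by quantum channels. Naor, Pisier and Schechtman \cite{NPS} proved a polynomial lower bound for arbitrary maps. Regev and Vidick \cite{RV} proved an exponential lower bound at distortion $1+N^{-c}$, and we borrow their idea of reading metric constraints as tests of algebraic relations. These results do not transfer to the Bures-Wasserstein distance, which has no linear structure and is within a factor $\sqrt2$ of a Euclidean distance. We rely instead on the non-uniqueness of its geodesics. We combine it with two deep published results: the classification of sums of projections \cite{KRS} and the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}.

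After some notations, Section~\ref{sec:prelim} introduces curvature sets and states these two results. Section~\ref{sec:midpoints} is devoted to midpoints. Section~\ref{sec:fixed} deals with a fixed number of points and Section~\ref{sec:all} with an arbitrary number. We conclude in Section~\ref{sec:conclusion}. The proofs are gathered in the Appendix.

\paragraph{Matrix notations.}
We write $\Mat(n)$, $\Sym(n)$ and $\Orth(n)$ for the real square, symmetric and orthogonal matrices. We use the following notations.
\begin{enumerate}[label=$\cdot$]
\item $\|A\|_1$, $\|A\|_2$ and $\|A\|_{\mathrm S}$ are the nuclear, Frobenius and spectral norms, and $\langle A,B\rangle=\tr(A^\top B)$.
\item $|A|=(A^\top A)^{1/2}$ and $\sym A=\frac12(A+A^\top)$.
\item Projections are orthogonal, and $\Pi^\perp=I-\Pi$. A \emph{reflection} is a symmetric orthogonal matrix.
\item For $T\in\Orth(n)$, we set $\Co(T)=\frac12|I+T|$ and $\Si(T)=\frac12|I-T|$. These are the cosine and the sine of half the rotation angles of $T$. They commute, and
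\begin{equation}\label{eq:CS}
\Co^2+\Si^2=I,\qquad \Co^2-\Si^2=\sym T,\qquad |T-T^\top|=4\Co\Si .
\end{equation}
\end{enumerate}
We also use three inequalities.
\begin{enumerate}
\item (Cauchy-Schwarz) $\|AB\|_1\le\|A\|_2\|B\|_2$.
\item (Powers-St\o rmer \cite{PS}) $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for $A,B\in\Cov(n)$.
\item (Near positivity) For all $A\in\Mat(n)$,
\begin{equation}\label{eq:nearpos}
\big\|A-|A|\big\|_1^2\le2\|A\|_1(\|A\|_1-\tr A).
\end{equation}
Indeed, write $A=W|A|$ with $W\in\Orth(n)$ and apply Cauchy-Schwarz to the product of $(W-I)|A|^{1/2}$ and $|A|^{1/2}$.
\end{enumerate}

\section{Preliminary concepts}\label{sec:prelim}

\subsection{The Bures-Wasserstein distance and its curvature sets}

A \emph{factor} of $\Sigma\in\Cov(n)$ is a matrix $X$ such that $XX^\top=\Sigma$. If $X$ and $Y$ are factors of $\Sigma$ and $\Lambda$ with the same number of columns, the Bures-Wasserstein distance is given by \cite{BJL}
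\begin{equation}\label{eq:BW}
d(\Sigma,\Lambda)^2=\min_{Q\text{ orthogonal}}\|XQ-Y\|_2^2=\|X\|_2^2+\|Y\|_2^2-2\|X^\top Y\|_1 .
\end{equation}
In particular, $d^2$ is homogeneous of degree one and additive on block-diagonal matrices.

\begin{definition}[Curvature sets, conditions, distortion]\label{def:curv}\leavevmode
\begin{enumerate}
\item (Curvature set) $\K_N$ is the set of arrays $(d(\Sigma_i,\Sigma_j)^2)_{1\le i<j\le N}$, where $n\ge1$ and $\Sigma_1,\dots,\Sigma_N\in\Cov(n)$. It is a convex cone.
\item (Curvature condition) A curvature condition is a closed semialgebraic condition on the mutual distances of $k$ points, for some $k$, given by a formula with rational coefficients. A metric space satisfies it if all its $k$-tuples do. The condition is \emph{valid} if every $\Cov(n)$ satisfies it.
\item (Quadratic inequality) A quadratic inequality is an inequality $\sum_{i<j}a_{ij}\,d(x_i,x_j)^2\ge0$ with real coefficients.
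\item (Distortion) A metric space $(\mathcal X,\delta)$ embeds in $\Cov(n)$ with distortion $D$ if there is a map $f:\mathcal X\to\Cov(n)$ such that $\delta(x,y)\le d(f(x),f(y))\le D\,\delta(x,y)$ for all $x,y$. We denote by $\DBW(\mathcal X)$ the infimum of such $D$ over all $n$.
\item (Reduced size) $n(N,D)\in\N\cup\{\infty\}$ is the least $n$ such that every set of at most $N$ covariance matrices of any common size embeds in $\Cov(n)$ with distortion $D$.
\end{enumerate}
\end{definition}

We use the Tarski-Seidenberg theorem \cite{BCR} in two forms. First-order formulae over the reals define semialgebraic sets, and first-order sentences with rational coefficients are decidable. By \eqref{eq:BW}, this applies to statements about distances in $\Cov(n)$ when $n$ is fixed.

\subsection{Sums of projections}

\begin{theorem}[Scalar sums of projections \cite{KRS}]\label{thm:KRS}
Let $\alpha\in(1,2)$.
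\begin{enumerate}
\item (Four projections) The operator $\alpha I$ on some non-zero Hilbert space is a sum of four projections if and only if $\alpha=2-2/j$ for an integer $j\ge3$. In this case, the space can be chosen finite-dimensional.
\item (Five projections) If $\alpha\in[3/2,2)$ is rational, then $\alpha I$ is a sum of five projections on some non-zero finite-dimensional space.
\end{enumerate}
\end{theorem}

Finite-dimensional solutions can be taken real, by identifying $\mathbb C^m$ with $\R^{2m}$.

\subsection{Two-player games}

\begin{definition}[Game, strategy]\leavevmode
\begin{enumerate}
\item (Game) A game consists of two disjoint finite sets of questions, a rational probability $\pi$ on pairs $e=(x,y)$ with one question from each set, a finite set of answers $\mathcal A$, and sets of winning answers $W_e\subseteq\mathcal A\times\mathcal A$. The pairs in the support of $\pi$ are called \emph{edges}. We discard the questions that belong to no edge.
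\item (Strategy) A strategy consists of $r\in\Cov(n)$ with $\|r\|_2=1$ and, for each question $z$, of matrices $R^z_a\in\Cov(n)$ such that $\sum_{a\in\mathcal A}R_a^z=I$. Its value is
\[
\sum_{e=(x,y)}\pi(e)\sum_{(a,b)\in W_e}\tr(rR^x_a\,rR^y_b).
\]
\end{enumerate}
\end{definition}

This is the winning probability of two quantum players who share the state $\mathrm{vec}(r)$.

\begin{theorem}[$\mathrm{MIP}^*=\mathrm{RE}$ {\cite[Section 12]{JNVWY}}]\label{thm:MIP}
There is an algorithm which associates a game to each Turing machine $\TM$, with the following properties.
\begin{enumerate}
\item (Completeness) If $\TM$ halts on the empty input, there exist $m\ge1$ and projections $P^z_a\in\Mat(m)$ with $\sum_aP^z_a=I$ for each question $z$, such that for every edge $e=(x,y)$, the projections $P^x_a$ and $P^y_b$ commute, and $P^x_aP^y_b=0$ unless $(a,b)\in W_e$.
\item (Soundness) Otherwise, every strategy has value at most $1/2$.
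\end{enumerate}
\end{theorem}

In \cite{JNVWY}, completeness is stated as the existence of a finite-dimensional projective, consistent and commuting strategy of value $1$. Consistent projections commute with the reduced density matrix of the state. The form above follows by restricting them to its image and passing to real matrices.

\section{Midpoints of Bures-Wasserstein geodesics}\label{sec:midpoints}

In this section, we show that a few distances suffice to recognize, in a stable way, a family of geodesics described in \cite{TP}. We start with the exact model.

\begin{example}[Midpoints between matrices with orthogonal images]\label{ex:model}
For $U\in\Orth(m)$, let
\[
\Sigma=\frac1m\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad
\Lambda=\frac1m\begin{pmatrix}0&0\\0&I\end{pmatrix},\qquad
M_U=\frac1{4m}\begin{pmatrix}I&U^\top\\U&I\end{pmatrix}.
\]
The matrices $M_U$ are the midpoints of the minimizing geodesics of minimal rank from $\Sigma$ to $\Lambda$ \cite[Section 6]{TP}. Applying \eqref{eq:BW} to the factor $\frac1{2\sqrt m}\binom IU$ of $M_U$, we get $d(\Sigma,\Lambda)^2=2$, $d(\Sigma,M_U)^2=d(\Lambda,M_U)^2=\frac12$ and
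\begin{equation}\label{eq:model}
1-d(M_U,M_V)^2=\tfrac1m\tr\Co(U^\top V),\qquad 1-d(M_U,M_{-V})^2=\tfrac1m\tr\Si(U^\top V).
\end{equation}
In particular, $d(M_U,M_{-U})=1$.
\end{example}

This last distance is extremal: two midpoints of any pair $\Sigma,\Lambda$ are at distance at most $d(\Sigma,\Lambda)/\sqrt2$ (Remark~\ref{rem:extremal}). The next definition describes the case of near equality.

\begin{definition}[Equator]
Let $\Lab$ be a finite set of labels, with an involution $h\mapsto-h$ and a distinguished element $\one$. An \emph{$\eps$-equator} consists of matrices $\Sigma$, $\Lambda$ and $(M_h)_{h\in\Lab}$ in some $\Cov(n)$ such that for all $h\in\Lab$,
\[
d(\Sigma,\Lambda)^2\ge2-\eps,\quad d(\Sigma,M_h)^2\le\tfrac12+\eps,\quad d(\Lambda,M_h)^2\le\tfrac12+\eps,\quad d(M_h,M_{-h})^2\ge1-\eps .
\]
We denote $c_{hk}=1-d(M_h,M_k)^2$ and $s_{hk}=1-d(M_h,M_{-k})^2$.
\end{definition}

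From now on, $o(1)$ denotes a quantity whose absolute value is bounded by a \emph{universal} function of $\eps$ that tends to $0$ with $\eps$. Likewise, $O(1)$ is bounded by a universal constant for $\eps\le1$. These bounds depend neither on $n$, nor on $\Lab$, nor on the labels considered. We write $A\approx B$ when $\|A-B\|_2=o(1)$, and $A\approx_1B$ when $\|A-B\|_1=o(1)$.

\begin{theorem}[Stability of midpoints]\label{thm:stability}
For every $\eps$-equator in $\Cov(n)$, there exist $r\in\Cov(n)$ with $\|r\|_2=1$ and matrices $U_h\in\Orth(n)$ with $U_\one=I$ such that the following holds for all $h,k\in\Lab$, where $\tau(A)=\tr(rAr)$.
\begin{enumerate}
\item (Commutation) $U_hr\approx rU_h$.
\item (Antipodes) $U_{-h}r\approx-U_hr$.
\item (Distances) $c_{hk}=\tau(\Co(U_h^\top U_k))+o(1)$ and $s_{hk}=\tau(\Si(U_h^\top U_k))+o(1)$.
\end{enumerate}
\see{app:stability}
\end{theorem}

\begin{remark}
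Statement 3 is \eqref{eq:model} with the normalized trace replaced by $\tau$, and statement 1 says that $\tau$ is almost a trace. The theorem assumes nothing on ranks, eigenvalues or norms. All the matrices may be positive definite, in which case the geodesic from $\Sigma$ to $\Lambda$ is unique and the classification of \cite{TP} gives no information on the other approximate midpoints. The main difficulty is that $\Sigma$ and $\Lambda$ may share an arbitrarily large common part, which the distances do not see.
\end{remark}

The two extreme positions of the point $(c_{hk},s_{hk})$ give two algebraic relations.

\begin{corollary}[Two metric tests]\label{cor:tests}
In Theorem~\ref{thm:stability}, let $T=U_h^\top U_k$, $c=c_{hk}$ and $s=s_{hk}$.
\begin{enumerate}
\item (Reflection) If $c+s\le1+o(1)$, then $Tr\approx T^\top r$ and $\tau(T)=c-s+o(1)$.
\item (Constant angle) If $c^2+s^2\ge1-o(1)$, then $(\sym T)\,r\approx(c^2-s^2)\,r$.
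\end{enumerate}
\see{app:tests}
\end{corollary}

\section{Curvature sets for a fixed number of points}\label{sec:fixed}

In this section, we use both tests to express with $4p+8$ points that $p$ projections add up to a multiple of the identity.

\begin{theorem}[Curvature sets are not semialgebraic]\label{thm:fixed}\leavevmode
\begin{enumerate}
\item (Polynomial inequalities) For $N\ge24$, neither $\K_N$ nor its closure is semialgebraic.
\item (Quadratic inequalities) For $N\ge24$, the cone of quadratic inequalities on $N$ points that hold in every $\Cov(n)$ is not semialgebraic.
\item (Isometric embeddings) We have $n(24,1)=\infty$.
\item (Closure) For $N\ge28$, $\K_N$ is not closed. Some metric space with at most $28$ points satisfies $\DBW=1$ and embeds isometrically in no $\Cov(n)$.
\end{enumerate}
\see{app:fixed}
\end{theorem}

\begin{remark}
Statement 1 excludes any description by finitely many polynomial inequalities, even with auxiliary variables. In particular, it excludes every semi-definite criterion in the style of Schoenberg's. The use of five projections in statement 4 is inspired by the work of Dykema, Paulsen and Prakash on quantum correlations \cite{DPP}.
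\end{remark}

\section{Curvature sets for an arbitrary number of points}\label{sec:all}

Theorem~\ref{thm:fixed} leaves room for an infinite but explicit list of conditions, or for an approximate description. In this section, we exclude both.

\subsection{The metrics associated to a game}

Given a game, let $\Lab$ be the disjoint union of the following sets of labels:
\begin{enumerate}[label=$\cdot$]
\item the pair $\{\one,-\one\}$,
\item for each question $z$, the set $\Lab_z$ of functions $\mathcal A\to\{\pm1\}$,
\item for each edge $e$, the set $\Lab_e$ of functions $W_e\to\{\pm1\}$.
\end{enumerate}
The involution is the change of sign. For an edge $e=(x,y)$, let $\Lab(e)=\{\pm\one\}\cup\Lab_x\cup\Lab_y\cup\Lab_e$. Every label in $\Lab(e)$ defines a function on $W_e$: the labels $\pm\one$ are constant, a label in $\Lab_x$ is evaluated on the first answer, and a label in $\Lab_y$ on the second. Given a probability $\mu_e$ on $W_e$, we set
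\[
(h,k)_e=\sum_{w\in W_e}\mu_e(w)h(w)k(w),\qquad h,k\in\Lab(e).
\]

\begin{definition}[Metrics of a game]
Let $\eps>0$. We denote by $\Pat$ the set of metrics $\delta$ on $\Lab\sqcup\{\sigma,\lambda\}$ such that:
\begin{enumerate}
\item $\delta^2\ge\eps$ on all pairs of distinct points,
\item $\delta(\sigma,\lambda)^2=2+\eps$ and $\delta(\sigma,h)^2=\delta(\lambda,h)^2=\frac12+\eps$ for all $h\in\Lab$,
\item for each edge $e$, there is a probability $\mu_e$ on $W_e$ such that $\delta(h,k)^2=\frac12(1-(h,k)_e)+\eps$ for all distinct $h,k\in\Lab(e)$.
\end{enumerate}
\end{definition}

The set $\Pat$ is compact and semialgebraic. When $\eps$ is rational, a formula for it can be computed from the game. We write $\Pat_\TM$ when the game is the one associated to $\TM$ by Theorem~\ref{thm:MIP}.

\begin{proposition}[Reduction]\label{prop:reduction}
There is a universal rational number $\eps>0$ such that for every Turing machine $\TM$:
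\begin{enumerate}
\item (Completeness) if $\TM$ halts, some metric of $\Pat_\TM$ embeds isometrically in some $\Cov(n)$,
\item (Soundness) if some metric of $\Pat_\TM$ embeds in some $\Cov(n)$ with distortion $1+\eps$, then $\TM$ halts.
\end{enumerate}
\see{app:reduction}
\end{proposition}

Indexing labels by all Boolean functions is the long code of complexity theory. Our Fourier analysis of it follows the method of H\aa stad \cite{Hastad}, which was adapted to quantum players in \cite{TV}. It is what makes $\eps$ independent of the number of answers.

\subsection{Main theorem}

\begin{theorem}[No effective description of the curvature]\label{thm:main}
There is a universal constant $D_0>1$ with the following properties.
\begin{enumerate}
\item (Curvature conditions) For every computable sequence of valid curvature conditions, there is a finite metric space $\mathcal X$ which satisfies all of them and such that $\DBW(\mathcal X)>D_0$.
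\item (Quadratic inequalities) The set of valid quadratic inequalities with rational coefficients is not recursively enumerable.
\item (Recognition) Let $\eta\in(1,D_0]$. No algorithm takes as input a finite metric space $\mathcal X$ with rational distances, accepts whenever $\DBW(\mathcal X)\le\eta$ and rejects whenever $\DBW(\mathcal X)>D_0$.
\item (Dimension reduction) For every computable function $g:\N\to\N$, we have $n(N,D_0)>g(N)$ for all large enough $N$.
\end{enumerate}
\see{app:main}
\end{theorem}

\begin{remark}
Positive definite matrices are dense in $\Cov(n)$. Hence the closure of $\K_N$, the valid conditions and $\DBW$ do not change if we only allow positive definite matrices. Statements 1 to 3 therefore also hold for the Riemannian manifolds formed by the principal strata.
\end{remark}

For comparison, we record what classical results give at larger distortion. Table~\ref{tab} summarizes the situation.

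\begin{proposition}[Large distortion]\label{prop:large}
For fixed $D>\sqrt2$, $n(N,D)$ is of order $\sqrt{\log N}$.
\see{app:large}
\end{proposition}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
Distortion & Reduced size $n(N,D)$\\
\hline
$D=1$ & infinite for $N\ge24$\\
\hline
$1<D\le D_0$ & eventually larger than every computable function\\
\hline
$D_0<D\le\sqrt2$ & not determined here\\
\hline
$D>\sqrt2$ & of order $\sqrt{\log N}$\\
\hline
\end{tabular}
\caption{Matrix size needed to represent $N$ covariance matrices.}\label{tab}
\end{table}

\section{Conclusion}\label{sec:conclusion}

The curvature tensors of the strata and the geodesics between them have explicit formulae, but the curvature sets of covariance matrices admit no complete and effective description. The obstruction comes from the families of geodesics between singular matrices, and it persists in the principal stratum. It also limits statistical tools. Any analogue of multidimensional scaling or of the Johnson-Lindenstrauss lemma that is accurate on all pairs must make assumptions on the data, or accept a fixed distortion.

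Three questions remain. We did not compute $D_0$, and we do not know whether Theorem~\ref{thm:main} holds for every $D_0<\sqrt2$. We do not know the least $N$ for which $\K_N$ is not semialgebraic. Finally, the number of points is part of the input in Theorem~\ref{thm:main}, and we have not proved undecidability for a fixed $N$.

\appendix
\section{Appendix}

\subsection{Theorem \ref{thm:stability} (Stability of midpoints)}\label{app:stability}

\begin{proof}
\emph{Step 1 (Factors).}
By polar decomposition, $\Sigma$ and $\Lambda$ have factors $X,Y\in\Mat(n)$ such that $G=X^\top Y$ is positive semi-definite. Let $g=G^{1/2}$ and $\Delta=X-Y$. By \eqref{eq:BW} and the triangle inequality, $\|\Delta\|_2^2=d(\Sigma,\Lambda)^2\in[2-\eps,2+4\eps]$. No bound on $X$, $Y$ or $g$ is available. Since $X^\top X+Y^\top Y=2G+\Delta^\top\Delta$, every matrix $E$ satisfies
\begin{equation}\label{eq:basic}
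\|XE\|_2^2+\|YE\|_2^2=2\|gE\|_2^2+\|\Delta E\|_2^2 .
\end{equation}

For $h\in\Lab$, choose a factor $Z\in\Mat(n)$ of $M_h$ with $\|X-Z\|_2=d(\Sigma,M_h)$. Then choose $O_h\in\Orth(n)$ with $\|Z-YO_h\|_2=d(M_h,\Lambda)$. The parallelogram identity gives
\[
\|X-YO_h\|_2^2+\|X+YO_h-2Z\|_2^2=2\|X-Z\|_2^2+2\|Z-YO_h\|_2^2\le2+4\eps .
\]
Moreover,
\[
\|X-YO_h\|_2^2-\|\Delta\|_2^2=2\tr(G(I-O_h))=\|g(O_h-I)\|_2^2=\|g(O_h^\top-I)\|_2^2 .
\]
Hence $g(O_h-I)\approx0$, $g(O_h^\top-I)\approx0$ and $Z\approx Z_h:=\frac12(X+YO_h)$. The distances in an equator are $O(1)$, so replacing $M_h$ by $Z_hZ_h^\top$ changes their squares by $o(1)$. We make this replacement.

Call a matrix $E$ \emph{negligible} if $\|E\|_{\mathrm S}=O(1)$ and $gE\approx0$. The matrices $O_h-I$ and $O_h^\top-I$ are negligible. Negligibility is preserved by sums, and by right multiplication by matrices of spectral norm $O(1)$. We need the following fact.
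\begin{quote}
($*$) Given at most three negligible matrices $E_i$, there is a negligible projection $\Pi$ such that $\|\Pi^\perp E_i\|_{\mathrm S}=o(1)$ for all $i$.
\end{quote}
Indeed, let $B=\sum_iE_iE_i^\top$. Then $\tr(GB)\le\theta^2$ for some positive $\theta=o(1)$. Let $\Pi$ be the spectral projection of $B$ on $(\theta,\infty)$. Since $\Pi\le B/\theta$, we have $\|g\Pi\|_2^2\le\theta$. Since $E_iE_i^\top\le B$, we have $\|\Pi^\perp E_i\|_{\mathrm S}^2\le\theta$.

\smallskip
\emph{Step 2 (Separation of the common part).}
Let $E_0=\frac12(O_\one-O_{-\one})$. Both $E_0$ and $E_0^\top$ are negligible, with spectral norm at most $1$. We have
\begin{equation}\label{eq:twolifts}
YE_0=Z_\one-Z_{-\one},\qquad XE_0^\top=Z_\one O_\one^\top-Z_{-\one}O_{-\one}^\top .
\end{equation}
These are differences of factors of $M_\one$ and $M_{-\one}$, so their Frobenius norms are at least $1-o(1)$.

Let $\Pi$ be given by ($*$) for $E_0$ and $E_0^\top$. The matrix $\Pi^\perp E_0=E_0-\Pi E_0$ is negligible and has spectral norm $o(1)$. Thus $Y\Pi^\perp E_0\approx0$ by \eqref{eq:basic}, and $\|Y\Pi\|_2\ge\|Y\Pi E_0\|_2\ge1-o(1)$. In the same way, $\|X\Pi\|_2\ge1-o(1)$. On the other hand, \eqref{eq:basic} gives
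\[
\|X\Pi\|_2^2+\|Y\Pi\|_2^2=\|\Delta\Pi\|_2^2+o(1)\le2+o(1).
\]
Therefore $\Delta\Pi^\perp\approx0$, and the matrices
\[
A_X=\Pi X^\top X\Pi,\qquad A_Y=\Pi Y^\top Y\Pi
\]
have trace $1+o(1)$. We claim that for all $E$ with $\|E\|_{\mathrm S}\le2$,
\begin{equation}\label{eq:split}
\|XE\|_2^2=\|gE\|_2^2+\tr(E^\top A_XE)+o(1)\,(1+\|gE\|_2),
\end{equation}
and that the same holds with $Y$ and $A_Y$.

To see this, note that $J=X^\top X-G=X^\top\Delta$ is symmetric and that $\|XE\|_2^2-\|gE\|_2^2=\tr(E^\top JE)$. We cut $J$ into four blocks. Firstly, $\Pi J\Pi=A_X-\Pi G\Pi\approx_1A_X$. Secondly, $\|\Pi J\Pi^\perp\|_1\le\|X\Pi\|_2\|\Delta\Pi^\perp\|_2=o(1)$, and the same bound holds for the transposed block. Finally,
\[
|\tr(E^\top\Pi^\perp J\Pi^\perp E)|\le\|X\Pi^\perp E\|_2\,\|\Delta\Pi^\perp E\|_2 .
\]
The second factor is $o(1)$. By \eqref{eq:basic}, the first is at most $\|XE\|_2+\|X\Pi E\|_2\le\sqrt2\|gE\|_2+O(1)$. This proves \eqref{eq:split}. For $Y$, use the symmetric matrix $Y^\top Y-G=-Y^\top\Delta$.

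\smallskip
\emph{Step 3 (Distance between two midpoints).}
Fix $h,k\in\Lab$ and let $K=A_X+O_h^\top A_YO_k$. For $Q\in\Orth(n)$, let $E=Q-I$, $F=O_hQ-O_k$ and $t=\|gE\|_2$. We have
\[
2(Z_hQ-Z_k)=XE+YF,\qquad\langle XE,YF\rangle=\langle gE,gF\rangle .
\]
The matrix $F-E=(O_h-I)Q-(O_k-I)$ is negligible, so $gF\approx gE$. Thus \eqref{eq:split} gives
\begin{align*}
4\|Z_hQ-Z_k\|_2^2&=\|gE+gF\|_2^2+\tr(E^\top A_XE)+\tr(F^\top A_YF)+o(1)(1+t)\\
&=4t^2+4-2\tr(Q^\top K)+o(1)(1+t).
\end{align*}
For every $Q$, this is at least $4-2\|K\|_1-o(1)$.

Conversely, the matrices $\Pi$, $O_h^\top\Pi=\Pi+(O_h^\top-I)\Pi$ and $O_k^\top\Pi$ are negligible. Let $\Pi'$ be given by ($*$) for them. Since $A_X=\Pi A_X\Pi$ and $A_Y=\Pi A_Y\Pi$, we have $K\approx_1\Pi'K\Pi'$. Choose $Q\in\Orth(n)$ equal to the identity on $\ker\Pi'$ and such that $\tr(Q^\top\Pi'K\Pi')=\|\Pi'K\Pi'\|_1$. Then $E=\Pi'E$ is negligible, so $t=o(1)$ and the lower bound is attained up to $o(1)$. By \eqref{eq:BW},
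\begin{equation}\label{eq:cK}
2c_{hk}=\|A_X+O_h^\top A_YO_k\|_1+o(1).
\end{equation}

\emph{Step 4 (Commutation and antipodes).}
Apply \eqref{eq:cK} to the pair $(-h,h)$. The matrix $A=-O_{-h}^\top A_YO_h$ satisfies $A\approx_1A_X$. Hence $\tr A=1+o(1)$, while $\|A\|_1=\tr A_Y=1+o(1)$. By \eqref{eq:nearpos}, $A\approx_1|A|=O_h^\top A_YO_h$. Thus for all $h$,
\begin{equation}\label{eq:conj}
A_X\approx_1O_h^\top A_YO_h,\qquad A_YO_{-h}\approx_1-A_YO_h .
\end{equation}
Let $U_h=O_\one^\top O_h$, $\rho=O_\one^\top A_YO_\one/\tr A_Y$ and $r=\rho^{1/2}$. The first relation gives $U_h^\top\rho U_h\approx_1\rho$. Statement 1 follows from the Powers-St\o rmer inequality. The second relation gives $\rho V\approx_10$ for $V=U_h+U_{-h}$. Hence $\|rV\|_2^2\le2\|\rho V\|_1=o(1)$, and statement 2 follows from statement 1.

\smallskip
\emph{Step 5 (Distances).}
Let $T=U_h^\top U_k$. By \eqref{eq:cK} and \eqref{eq:conj},
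\[
2c_{hk}=\|A_Y(O_h+O_k)\|_1+o(1)=\|\rho(U_h+U_k)\|_1+o(1)=\|\rho(I+T)\|_1+o(1).
\]
Replacing $k$ by $-k$ gives $2s_{hk}=\|\rho(I-T)\|_1+o(1)$. The matrix $B=I\pm T$ is normal, so $B=|B|W$ with $W\in\Orth(n)$ commuting with $|B|$. On the one hand, $\|\rho B\|_1\ge\tr(\rho BW^\top)=\tau(|B|)$. On the other hand, $rB\approx Br$, so
\[
\|\rho B\|_1\le\big\|r|B|^{1/2}\,W\,|B|^{1/2}r\big\|_1+o(1)\le\tau(|B|)+o(1).
\]
This proves statement 3.
\end{proof}

\begin{remark}\label{rem:extremal}
Let $M_\one$ and $M_{-\one}$ be two exact midpoints of an arbitrary pair $\Sigma,\Lambda$. The computation of Step 1 gives $gE_0=gE_0^\top=0$. Let $\Pi_0$ be the projection on $\ker G$. By \eqref{eq:twolifts}, $d(M_\one,M_{-\one})$ is at most $\|Y\Pi_0\|_2$ and at most $\|X\Pi_0\|_2$. By \eqref{eq:basic}, $2\,d(M_\one,M_{-\one})^2\le\|\Delta\Pi_0\|_2^2\le d(\Sigma,\Lambda)^2$.
\end{remark}

\subsection{Corollary \ref{cor:tests} (Two metric tests)}\label{app:tests}

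\begin{proof}
We write $\Co=\Co(T)$ and $\Si=\Si(T)$, and we use \eqref{eq:CS}.
\begin{enumerate}
\item The matrix $B=\Co+\Si-I$ is positive semi-definite and $\tau(B)=o(1)$. Since $2\Co\Si=B(B+2I)\le3B$, we get $\|(T-T^\top)r\|_2^2=16\,\tau(\Co^2\Si^2)=o(1)$. Moreover, $\sym T=(\Co-\Si)+(\Co-\Si)B$, and the last term lies between $-B$ and $B$. Hence $\tau(T)=c-s+o(1)$.
\item We have $\tau\big((\Co-cI)^2+(\Si-sI)^2\big)=1-c^2-s^2+o(1)$, which is at most $o(1)$. Thus $\Co r\approx cr$ and $\Si r\approx sr$, so $(\Co^2-\Si^2)r\approx(c^2-s^2)r$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Theorem \ref{thm:fixed} (Curvature sets are not semialgebraic)}\label{app:fixed}

\begin{proof}
Let $p\in\{4,5\}$. Take the labels $\one,q,e_0,\dots,e_p,f_1,\dots,f_p$ and their opposites. With $\Sigma$ and $\Lambda$, this makes $4p+8$ points. If $N>4p+8$, the other points are left unconstrained, and we take them equal to $\Sigma$ in the construction below. Let $\kappa_{hk}=\frac12(c_{\one h}+c_{\one k}+c_{hk}-1)$. For $\alpha\in(1,2)$ and $t=1/\alpha$, consider the following system $(\mathcal S_\alpha)$ on the squared distances.
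\begin{enumerate}[label=(\alph*)]
\item The inequalities defining a $0$-equator hold.
\item $c_{hk}+s_{hk}=1$ for the pairs $(\one,h)$ with $h\in\Lab$, $(e_i,e_j)$ with $0\le i<j\le p$, $(e_i,f_i)$ with $1\le i\le p$, and $(e_0,q)$.
\item $\kappa_{e_ie_j}=0$ for $0\le i<j\le p$, $\sum_{i=0}^pc_{\one e_i}=1$ and $c_{\one e_0}\le\frac12$.
\item $\kappa_{e_if_i}=c_{\one e_i}$, $c_{qf_i}=\sqrt t$ and $s_{qf_i}=\sqrt{1-t}$ for $1\le i\le p$.
\end{enumerate}
This system is closed and semialgebraic, jointly in $\alpha\in(1,2)$ and in the distances.

\smallskip
\emph{Step 1 (From distances to projections).}
Assume that $(\mathcal S_\alpha)$ has a solution in the closure of $\K_N$. We show that $\alpha I$ is a sum of $p$ projections.

The solution is a limit of distance arrays of $\eps_j$-equators with $\eps_j\to0$. Apply Theorem~\ref{thm:stability} to each of them. Along a subsequence, $\tau$ converges on every word in the $U_h$ and their inverses. The limit is a positive definite function on the free group generated by $\Lab$. It is invariant under conjugation by statement 1 of that theorem. The Gelfand-Naimark-Segal construction gives unitary operators $u_h$ on a Hilbert space, with $u_\one=I$, and a faithful tracial state on the algebra they generate. We still denote this state by $\tau$. By faithfulness, the approximate relations of Corollary~\ref{cor:tests} become exact relations between the $u_h$.

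By (b), each $u_h$ is self-adjoint, the listed pairs commute, and $\tau(u_hu_k)=2c_{hk}-1$ for these pairs. Let $P_h=\frac12(I+u_h)$. Then $\tau(P_h)=c_{\one h}$, and $\tau(P_hP_k)=\kappa_{hk}$ for the listed pairs. Write $Q$, $E_i$, $F_i$ for $P_q$, $P_{e_i}$, $P_{f_i}$.

By (c), the $E_i$ are pairwise orthogonal, their sum is $I$, and $E_0\ne I$. By (d), $E_i\le F_i$ and $u_qu_{f_i}+u_{f_i}u_q=2(2t-1)I$. Multiplying the last relation by $F_i$ on both sides gives $F_iQF_i=tF_i$. Hence
\[
E_iQE_i=tE_i\qquad(1\le i\le p).
\]
It follows that the operators $\alpha QE_iQ$ are projections, not all zero. Their sum is $\alpha Q(I-E_0)$, and $Q(I-E_0)$ is a projection because $Q$ commutes with $E_0$. On its image, $\alpha I$ is a sum of $p$ projections.

Suppose moreover that the solution comes from matrices of $\Cov(n)$. They form an $\eps$-equator for all $\eps>0$. By compactness, Theorem~\ref{thm:stability} then holds with no error for some $r$ and $U_h$. The $U_h$ preserve $\im r$, and $\tau$ is a faithful trace on the algebra that they generate there. So the argument above takes place in dimension at most $n$. Taking ordinary traces in the sum of projections, we find that $\alpha$ is rational with denominator at most $n$.

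\smallskip
\emph{Step 2 (From projections to distances).}
Assume that $P_1+\dots+P_p=\alpha I$ for projections on $\R^m$. We show that $(\mathcal S_\alpha)$ has a solution in $\K_N$.

Let $V=V_0\oplus\im P_1\oplus\dots\oplus\im P_p$, where $\dim V_0=(2-\alpha)m$. This space has dimension $2m$. Let $E_0,\dots,E_p$ be the projections on its summands. The map $v\mapsto\sqrt t\,(0,P_1v,\dots,P_pv)$ is an isometry from $\R^m$ into $V$. The projection $Q$ on its image has rank $m$. It satisfies $QE_0=0$ and $E_iQE_i=tE_i$ for $i\ge1$.

Fix $i\ge1$ and an orthonormal basis $(x_j)$ of $\im E_i$. The vectors $y_j=Qx_j/\sqrt t$ and $z_j=Q^\perp x_j/\sqrt{1-t}$ form orthonormal families in $\im Q$ and $\ker Q$. Complete them into orthonormal bases $(y_j)_{j\le m}$ and $(z_j)_{j\le m}$ of these spaces. Let $F_i$ be the projection on the span of the $m$ vectors $\sqrt t\,y_j+\sqrt{1-t}\,z_j$. Then $E_i\le F_i$. In each plane spanned by $y_j$ and $z_j$, the product $(2Q-I)(2F_i-I)$ is a rotation with $\Co=\sqrt t\,I$ and $\Si=\sqrt{1-t}\,I$.

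Now apply Example~\ref{ex:model}, in dimension $2m$, to the reflections $\pm I$, $\pm(2Q-I)$, $\pm(2E_i-I)$ and $\pm(2F_i-I)$. By \eqref{eq:model}, the resulting matrices satisfy $(\mathcal S_\alpha)$.

\smallskip
\emph{Step 3 (Conclusion).}
Take $p=4$. By Steps 1 and 2 and Theorem~\ref{thm:KRS}, the set of $\alpha\in(1,2)$ for which $(\mathcal S_\alpha)$ has a solution in $\K_N$ is $\{2-2/j:j\ge3\}$. The same is true for the closure of $\K_N$. This set is infinite and countable, hence not semialgebraic. Statement 1 follows by Tarski-Seidenberg.

The cone in statement 2 is the dual of $\K_N$. If it were semialgebraic, so would be its own dual, which is the closure of $\K_N$. Statement 3 holds because the denominators of the numbers $2-2/j$ are unbounded.

Take $p=5$, and rational numbers of $[3/2,2)$ that converge to an irrational $\alpha\in(3/2,2)$. The corresponding solutions from Step 2 are bounded. Any limit point solves $(\mathcal S_\alpha)$, so it is not in $\K_N$ by Step 1. For $N=28$, identifying the points at distance zero gives the metric space of statement 4.
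\end{proof}

\subsection{Proposition \ref{prop:reduction} (Reduction)}\label{app:reduction}

\begin{proof}[Proof of completeness]
Take the projections of Theorem~\ref{thm:MIP}. For an edge $e=(x,y)$ and $w=(a,b)\in W_e$, let $P^e_w=P^x_aP^y_b$. These are projections with sum $I$. Let $\mu_e(w)=\frac1m\tr P_w^e$. Define reflections by $H_{\pm\one}=\pm I$ and
\[
H_h=\sum_{a\in\mathcal A}h(a)P_a^z\quad(h\in\Lab_z),\qquad H_h=\sum_{w\in W_e}h(w)P^e_w\quad(h\in\Lab_e).
\]
The second formula is then true for all $h\in\Lab(e)$. By \eqref{eq:model}, $d(M_{H_h},M_{H_k})^2=\frac12(1-(h,k)_e)$ for $h,k\in\Lab(e)$.

Enumerate the matrices $\Sigma$, $\Lambda$ and $M_{H_h}$ of Example~\ref{ex:model}. Append to the $i$-th one the diagonal block $\frac\eps2v_iv_i^\top$, where $(v_i)$ is an orthonormal basis. This adds $\eps$ to all squared distances between distinct indices. The resulting metric belongs to $\Pat_\TM$.
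\end{proof}

\begin{proof}[Proof of soundness]
Assume that a metric of $\Pat$ embeds in $\Cov(n)$ with distortion $1+\eps$. We construct a strategy of value $1-o(1)$, where $o(1)$ does not depend on the game. For a small enough universal $\eps$, this value exceeds $1/2$, and $\TM$ halts by Theorem~\ref{thm:MIP}.

\smallskip
\emph{Step 1 (Reflections).}
The image of the embedding is an $O(\eps)$-equator. For $h,k\in\Lab(e)$, it satisfies $c_{hk}=\frac12(1+(h,k)_e)+o(1)$ and $s_{hk}=\frac12(1-(h,k)_e)+o(1)$. Let $r$ and $U_h$ be given by Theorem~\ref{thm:stability}. The first test of Corollary~\ref{cor:tests} gives $U_h^\top r\approx U_hr$ and
\begin{equation}\label{eq:gram}
\langle U_hr,U_kr\rangle=(h,k)_e+o(1)\qquad(h,k\in\Lab(e)).
\end{equation}
Let $V_h$ be the sign of $\sym U_h$, with the convention that the sign of $0$ is $1$. Comparing eigenvalues shows that $|U_h-V_h|^2\le|U_h-U_h^\top|^2$. So $V_hr\approx U_hr$, and by transposition $rV_h\approx rU_h^\top\approx U_h^\top r\approx V_hr$. We replace $U_h$ by $V_h$. From now on, the $U_h$ are reflections, $U_\one=I$, $U_hr\approx rU_h$, and \eqref{eq:gram} holds.

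Fix an edge $e=(x,y)$. Consider a linear relation $\sum_ia_ih_i=0$ between the functions on $W_e$ defined by labels of $\Lab(e)$, with $\sum_i|a_i|=O(1)$. Expanding the squared norm with \eqref{eq:gram} gives
\begin{equation}\label{eq:linear}
\textstyle\sum_ia_iU_{h_i}r\approx0 .
\end{equation}

\emph{Step 2 (Products).}
For $h,k\in\Lab(e)$, let $hk\in\Lab_e$ be the pointwise product. We claim that
\begin{equation}\label{eq:product}
U_h\,r\,U_k\approx U_{hk}\,r .
\end{equation}
Partition $W_e$ into four sets $S_i$, possibly empty, on which $h$ and $k$ take constant values $h_i$ and $k_i$. Let $\ell_i\in\Lab_e$ be equal to $1$ on $S_i$ and to $-1$ elsewhere. Let $E_i$ be the projection $\frac12(I+U_{\ell_i})$. By \eqref{eq:linear} and transposition,
\[
\textstyle U_hr\approx\sum_ih_iE_ir,\qquad rU_k\approx\sum_jk_j\,rE_j,\qquad U_{hk}r\approx\sum_ih_ik_iE_ir .
\]
We have $E_irE_i\approx E_ir$. For $i\ne j$, \eqref{eq:gram} gives
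\[
\|E_irE_j\|_2^2=\langle E_ir,rE_j\rangle=\langle E_ir,E_jr\rangle+o(1)=\mu_e(S_i\cap S_j)+o(1)=o(1).
\]
Hence $U_hrU_k\approx\sum_{i,j}h_ik_jE_irE_j\approx U_{hk}r$.

\smallskip
\emph{Step 3 (Fourier concentration).}
For $\gamma\subseteq W_e$ and $h$ uniform in $\Lab_e$, let $\chi_\gamma(h)=\prod_{w\in\gamma}h(w)$ and $\widehat U_\gamma=\E[\chi_\gamma(h)U_h]$. These matrices are symmetric, and $\sum_\gamma\widehat U_\gamma^2=I$ by Parseval's identity. Let
\[
m_j=\sum_{|\gamma|=j}\|\widehat U_\gamma r\|_2^2,\qquad\text{so that}\qquad\sum_jm_j=1 .
\]
Since $U_{-h}r\approx-U_hr$, we have $m_0=o(1)$. Let $h'$ be obtained from $h$ by flipping each value independently with probability $1/4$. Then $\E(h,h')_e=\frac12$, so \eqref{eq:gram} gives
\[
\tfrac12-o(1)\le\E\langle U_hr,U_{h'}r\rangle=\sum_j2^{-j}m_j\le m_0+\tfrac12m_1+\tfrac14(1-m_1).
\]
Therefore $m_1=1-o(1)$.

\smallskip
\emph{Step 4 (Uniform linearization).}
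Let $k\in\Lab_e$ be arbitrary. Averaging \eqref{eq:product} over $h\in\Lab_e$, we get
\[
U_kr\approx\E[U_{hk}\,r\,U_h]=\sum_\gamma\chi_\gamma(k)\,\widehat U_\gamma r\widehat U_\gamma .
\]
The sum of the terms with $|\gamma|\ne1$ has Frobenius norm $o(1)$. Indeed, for $\|B\|_2=1$, its scalar product with $B$ is at most
\[
\sum_{|\gamma|\ne1}|\langle B\widehat U_\gamma,\widehat U_\gamma r\rangle|\le\Big(\sum_\gamma\|B\widehat U_\gamma\|_2^2\Big)^{1/2}(1-m_1)^{1/2}=(1-m_1)^{1/2}.
\]
Thus the matrices $B_w=\widehat U_{\{w\}}r\widehat U_{\{w\}}$ satisfy
\begin{equation}\label{eq:lin}
U_kr\approx\sum_{w\in W_e}k(w)B_w\quad\text{for all }k\in\Lab_e,\qquad\sum_{w\in W_e}\|B_w\|_2^2\le m_1\le1 .
\end{equation}

\emph{Step 5 (Strategy).}
For a question $z$ and an answer $a$, let $A_a^z=\E[f(a)U_f]$, with $f$ uniform in $\Lab_z$. Parseval's identity gives $\sum_a(A_a^z)^2\le I$. So we can choose $R_a^z\ge(A_a^z)^2$ with $\sum_aR_a^z=I$. These matrices do not depend on the edge, and together with $r$ they form a strategy.

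Let $f\in\Lab_x$ and $f'\in\Lab_y$ be independent and uniform. The matrix $U_frU_{f'}$ has Frobenius norm $1$. By \eqref{eq:product} and \eqref{eq:lin},
\begin{align*}
1-o(1)&\le\E\Big\langle U_frU_{f'},\sum_{(a,b)\in W_e}f(a)f'(b)B_{(a,b)}\Big\rangle=\sum_{(a,b)\in W_e}\langle A_a^xrA_b^y,B_{(a,b)}\rangle\\
&\le\Big(\sum_{(a,b)\in W_e}\|A_a^xrA_b^y\|_2^2\Big)^{1/2}\le\Big(\sum_{(a,b)\in W_e}\tr(rR_a^x\,rR_b^y)\Big)^{1/2}.
\end{align*}
This holds for every edge, so the value of the strategy is $1-o(1)$.
\end{proof}

\subsection{Theorem \ref{thm:main} (No effective description of the curvature)}\label{app:main}

\begin{proof}
Let $\eps$ be given by Proposition~\ref{prop:reduction} and let $D_0=1+\eps/2$. If $\TM$ does not halt, every metric of $\Pat_\TM$ satisfies $\DBW\ge1+\eps$.
\begin{enumerate}
\item (Curvature conditions) Let $(\Phi_j)$ be a computable sequence of valid conditions. Assume that every finite metric space satisfying all of them has $\DBW\le D_0$. If $\TM$ does not halt, each metric of $\Pat_\TM$ violates some $\Phi_j$. Violation is an open condition and $\Pat_\TM$ is compact. So there exists $J$ such that each metric of $\Pat_\TM$ violates one of $\Phi_1,\dots,\Phi_J$. If $\TM$ halts, no such $J$ exists, by completeness. For given $\TM$ and $J$, this property is decidable by Tarski-Seidenberg. Hence the non-halting machines are recursively enumerable, which is false.

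\item (Quadratic inequalities) A point outside the closure of the convex cone $\K_N$ violates a valid quadratic inequality. Rounding its coefficients slightly upwards makes it rational, while it remains valid and violated. So a finite metric space that satisfies all the valid rational quadratic inequalities has $\DBW=1$. By statement 1, they cannot be enumerated.

\item (Recognition) Fix an integer $L$ such that $\eta'=1+1/(L\sqrt\eps)$ satisfies $\eta'\le\eta$ and $(1+\eps)/\eta'>D_0$. For $\delta\in\Pat_\TM$, the function $\lceil L\delta\rceil/L$ is a rational metric between $\delta$ and $\eta'\delta$. There are finitely many such metrics, and their list can be computed from $\TM$ by Tarski-Seidenberg. If $\TM$ halts, one of them has $\DBW\le\eta$. Otherwise, all of them have $\DBW>D_0$. Running the supposed algorithm in parallel on this list would decide the halting problem.

\item (Dimension reduction) We may assume that $g$ is positive and non-decreasing. Let $(N_m)$ be a computable increasing sequence such that the metrics of $\Pat_\TM$ have at most $N_m$ points whenever $\TM$ has $m$ states. Define $F(m)$ as follows. For each machine $\TM$ with $m$ states, decide whether some metric of $\Pat_\TM$ embeds in $\Cov(g(N_{m+1}))$ with distortion $D_0$. If so, run $\TM$, which halts by soundness. Let $F(m)$ be the longest of these running times, or $0$ if there is none. The function $F$ is computable.

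Assume that $n(N,D_0)\le g(N)$ for infinitely many $N$. By monotonicity, $n(N_m,D_0)\le g(N_{m+1})$ for infinitely many $m$. For these $m$, completeness shows that every halting machine with $m$ states is run. So $F(m)$ is the longest halting time of a machine with $m$ states. This contradicts Rad\'o's theorem \cite{Rado} that the longest halting time eventually exceeds every computable function.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proposition \ref{prop:large} (Large distortion)}\label{app:large}

\begin{proof}
By \eqref{eq:BW} and the Araki-Yamagami inequality \cite{AY},
\[
d(\Sigma,\Lambda)\le\|\Sigma^{1/2}-\Lambda^{1/2}\|_2\le\sqrt2\,d(\Sigma,\Lambda).
\]
By the Johnson-Lindenstrauss lemma \cite{JL}, $N$ covariance matrices therefore embed, with distortion less than $D$, in a Euclidean space of dimension $O(\log N)$. This space fits in $\Sym(n)$ for some $n=O(\sqrt{\log N})$. For $V,V'\in\Sym(n)$, the distance $d((I+tV)^2,(I+tV')^2)$ is equivalent to $t\|V-V'\|_2$ as $t\to0^+$. After rescaling, this gives the upper bound.

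Conversely, the rank-one projections on $N$ orthogonal lines are equidistant. If they embed in $\Cov(n)$ with distortion $D$, they embed in the Euclidean space $\Sym(n)$ with distortion $\sqrt2D$. Comparing volumes gives $N\le(1+2\sqrt2D)^{n(n+1)/2}$.
\end{proof}

\end{document}
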